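\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SREV}{SREV}
\DeclareMathOperator{\BREV}{BREV}
\DeclareMathOperator{\HREV}{HREV}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Constant-Factor Revenue Guarantee\\ for a Buyer with Complements of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider selling $m$ items to one buyer whose complementarities are described by a hypergraph with independent hyperedge values. Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg showed that the better of item pricing and grand bundling is a $(4d+16)$-approximation to the optimal revenue, where the degree $d$ of the hypergraph can be exponential in $m$. They also showed that these two formats must lose a factor $\Omega(d)$. We remove the dependence on $d$ by posting prices on hyperedges and letting the buyer take at most one. Writing $\HREV$ and $\BREV$ for the best revenues from such a menu and from grand bundling, we show that
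\[
  \OPT\le 6.93\max\{\HREV,\BREV\}
\]
for every hypergraph, even when hyperedge values are combined by an arbitrary monotone subadditive function. With oracle access to that function, a $7$-approximate mechanism can be computed in randomized polynomial time.
\end{abstract}

\section{Introduction}
Can a simple mechanism be approximately optimal when goods are worth more together than apart? Revenue-optimal mechanisms for several items use lotteries and can have infinitely many options, even for an additive buyer~\cite{DDT17}. If the values are arbitrarily correlated, no deterministic mechanism guarantees any positive fraction of the optimum~\cite{BCKW15,HN19}. The classical positive results therefore assume independence. They also assume that the buyer has no complements, which excludes a customer who needs a camera and a lens, or every link of a route.

\paragraph{From additive values to complements.}
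Let $\SREV$ be the best revenue from item prices, $\BREV$ the best revenue from one price for all items, and $\OPT$ the best revenue from any truthful mechanism. Babaioff, Immorlica, Lucier, and Weinberg~\cite{BILW20} proved that $\max\{\SREV,\BREV\}$ is a constant fraction of $\OPT$ for an additive buyer with independent values. Rubinstein and Weinberg~\cite{RW15} extended this to subadditive buyers.

Eden, Feldman, Friedler, Talgam-Cohen, and Weinberg~\cite{EFFTW21} gave the first guarantee with complements. In their model the buyer has independent values for a number of \emph{activities}. Each activity requires a set of items, called a \emph{hyperedge}, and a downward-closed constraint limits which items can be used together. If no item lies in more than $d$ hyperedges, they prove
\[
  \OPT\le(4d+16)\max\{\SREV,\BREV\}.
\]

\paragraph{The dependence on the degree.}
The degree $d$ can be as large as $2^{m-1}$, and it can grow linearly in $m$ even when all complementarities are pairwise. Eden et al.\ show that a loss of $\Omega(d)$ is unavoidable for their two formats. This leaves open whether complements of high degree call for complex mechanisms, or only for a different simple one. To our knowledge, no constant guarantee was known in this model even for the best deterministic mechanism.

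Eden et al.\ observe that the loss would disappear if activities could be priced directly. But the seller sells items, and a buyer who acquires the items for one activity also gets every activity that they enable.

\paragraph{Our result.}
A \emph{hyperedge menu} offers the items of each hyperedge as a package at a posted price, and the buyer takes at most one package. Let $\HREV$ be the best revenue of such a menu. Together with grand bundling, this format gives a constant guarantee.
\begin{quote}
\textbf{Main result (Theorem~\ref{thm:main}).}
\emph{For a single buyer whose valuation is subadditive over independent hyperedges,}
\[
  \OPT\le\frac{3}{\ln 3}\HREV+(2+2\ln3)\BREV\le6.93\max\{\HREV,\BREV\}.
\]
\end{quote}
The class of valuations, defined in Section~\ref{sec:prelim}, contains the models of both~\cite{EFFTW21} and~\cite{RW15}. There is no restriction on the degree, the sizes of the hyperedges, or the distributions. In particular, lotteries raise revenue by at most a factor $6.93$ in this model.

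Section~\ref{sec:alg} computes a $7$-approximation by sampling and one minimum cut. Section~\ref{sec:limits} shows that the menu size is optimal up to a constant factor, and that a deterministic menu loses an exponential factor if purchases can be combined. We do not claim that $6.93$ is tight, and we do not address the extension to several buyers proposed in~\cite{EFFTW21}.

\subsection{Technical Overview}
The duality benchmark of~\cite{CDW16,EFFTW21} treats hyperedges as if they could be sold separately. For nested hyperedges it can exceed $\OPT$ by an unbounded factor (Section~\ref{sec:limits}), so it cannot yield our theorem. We instead start from an arbitrary mechanism and round it to a hyperedge menu.

\paragraph{Rounding lotteries to monotone prices.}
To a buyer who wants only the hyperedge $T_j$, any mechanism looks like a random posted price $P_j$. A smaller hyperedge gives such a buyer at least as much utility as a larger one. This does not make its random price stochastically smaller, so the $P_j$ cannot in general be coupled into a consistent price list. Dividing each $P_j$ by an independent uniform random variable turns the comparison of utilities into stochastic dominance, and the coupling then exists. The resulting revenue is bounded below by a difference of two utilities. Such a bound is stable when the buyer also cares about other hyperedges.

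\paragraph{One capped remainder.}
Let $V$ be the value of the grand bundle, and let $\Delta$ be the value of all activities other than the buyer's favorite. The rounding leaves an additive error of $3\Delta$. No buyer pays more than $V$, so the error can be capped at $W=\min\{V,3\Delta\}$. For $W$ to be large, two disjoint sets of activities must both be valuable, and independence makes this quadratically unlikely. Replacing the core--tail split by one capped quantity, controlled through the bundle-revenue ceiling on its survival function, is a technique of Cai et al.~\cite{CGJ26}. They cap each item of an additive buyer at $\max\{\SREV,\BREV\}$, whereas our cap is the random value $V$.

\subsection{Further Related Work}
\paragraph{Nested bundles and random scaling.}
The utility comparison between nested bundles is the incentive constraint of the FedEx problem~\cite{FGKK16} and of its extension to single-minded buyers~\cite{DGSSW20}. Chawla, Teng, and Tzamos~\cite{CTT19} relate the revenue of randomly scaled prices to a difference of utilities, and Chawla, Rezvan, Teng, and Tzamos~\cite{CRTT22} apply this to ordered items. Both papers compare against buy-many mechanisms, while our benchmark is unrestricted. Comparing a buyer with a nearby simpler buyer, at an additive cost, is also central to~\cite{RW15}. Our tail bound adapts the first-passage argument of Hoffmann-J{\o}rgensen~\cite{HJ74}.

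\paragraph{Other valuation classes.}
Cai, Devanur, Goldner, and McAfee~\cite{CDGM19} study proportional complementarities, in which hyperedge values are correlated through item values. That model is incomparable with ours, and their factor grows with the smaller of the degree and the hyperedge size. For additive buyers, Huang~\cite{Hua26} places the worst case of $\OPT/\max\{\SREV,\BREV\}$ between $2.11$ and $2.645$. Since $\HREV\le\SREV$ for additive buyers, our constant cannot be lowered below $2.11$.

\section{Preliminaries}\label{sec:prelim}
There are $m$ items and $n$ distinct nonempty hyperedges $T_1,\dots,T_n\subseteq[m]$. The buyer's type $\theta=(\theta_1,\dots,\theta_n)$ has independent coordinates, which may lie in arbitrary measurable spaces. A set $A\subseteq[n]$ of activities is worth $g_\theta(A)\in[0,\infty)$, a measurable function of $(\theta_j)_{j\in A}$ alone. For every $\theta$, the set function $g_\theta$ is monotone and subadditive, with $g_\theta(\emptyset)=0$. A set $S$ of items is worth
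\[
  v_\theta(S)=g_\theta\bigl(\{j:T_j\subseteq S\}\bigr).
\]
We call such a valuation \emph{subadditive over independent hyperedges}, and we drop the subscript $\theta$. The function $v$ itself need not be subadditive.

The model of~\cite{EFFTW21} is the case in which $\theta_j\ge0$ is a number and
\[
  g(A)=\max_{C\in\mathcal C}\ \sum_{j\in A:\,T_j\subseteq C}\theta_j
\]
for a downward-closed family $\mathcal C$ of item sets. The model of~\cite{RW15} is the case in which all hyperedges are singletons. We use the following notation.
\begin{itemize}
\item $V=g([n])=v([m])$, and $\BREV=\sup_{p\ge0}p\Pr(V\ge p)$. Thus $\Pr(V>z)\le\BREV/z$ for $z>0$.
\item $y_j=g(\{j\})$ and $Y=\max_jy_j$. The \emph{favorite} $J$ is the smallest index with $y_J=Y$.
\item $\Delta=g([n]\setminus\{J\})$, and $W=\min\{V,3\Delta\}$ is the \emph{capped remainder}.
\item A \emph{mechanism} assigns to each type an option $(X,s)$, consisting of a random set of items and an expected payment. Its \emph{menu} $\mathcal M$ consists of these options and $(\emptyset,0)$. Each type's option must maximize $\E_X[v(X)]-s$ over $\mathcal M$. In particular, $s\le V$. The supremum of $\E[s]$ over mechanisms is $\OPT$.
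\item A price vector $p\in[0,\infty]^n$ is \emph{monotone} if $T_i\subseteq T_j$ implies $p_i\le p_j$. Its hyperedge menu consists of $(\emptyset,0)$ and the options $(T_j,p_j)$ with $p_j<\infty$. The supremum of the revenues of these menus is $\HREV$. Our bounds hold however the buyer breaks ties in them.
\end{itemize}
Monotonicity and subadditivity of $g$ give, for every $S\subseteq[m]$,
\begin{equation}\label{eq:sandwich}
  Y\cdot\one[T_J\subseteq S]\ \le\ v(S)\ \le\ Y\cdot\one[T_J\subseteq S]+\Delta .
\end{equation}
Finally, with the convention $\infty\cdot0=0$, define
\[
  \Phi(p)=\E\bigl[p_J\,\one[p_J<Y-\Delta]\bigr],
  \qquad \Phi^*=\sup_{p\text{ monotone}}\Phi(p).
\]

\section{Proof Overview}
The argument has four steps. Only the last one uses independence.
\begin{enumerate}
\item \textbf{Securing a sale (Lemma~\ref{lem:sale}).} Under monotone prices, a buyer with $p_J<Y-\Delta$ pays at least $p_J$. Hence $\Phi^*\le\HREV$.
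\item \textbf{Rounding (Lemma~\ref{lem:round}).} Fix a mechanism, and let $u_j(x)$ be the utility it offers to a buyer who wants only $T_j$ and values it at $x$. There are random monotone prices such that $p_j$ earns at least $\frac{\ln3}{6}\bigl(u_j(3z)-3u_j(z)\bigr)$ from each value $z>0$.
\item \textbf{Comparing payments (Lemma~\ref{lem:pay}).} If $z=Y-\Delta>0$, the mechanism charges at most $\frac12\bigl(u_J(3z)-3u_J(z)\bigr)+3\Delta$. Together with $s\le V$, this gives
\[
  \OPT\le\frac{3}{\ln3}\,\Phi^*+\E[W].
\]
\item \textbf{Bounding the remainder (Lemmas~\ref{lem:square} and~\ref{lem:remainder}).} We show that $\Pr(W>3a)\le\Pr(V>a)^2$. Integration gives $\E[W]\le(2+2\ln3)\BREV$.
\end{enumerate}

\section{Reducing $\OPT$ to the Capped Remainder}\label{sec:reduction}
We first check that a hyperedge menu earns at least $\Phi(p)$.

\begin{lemma}\label{lem:sale}
For every monotone $p$, the hyperedge menu with prices $p$ earns at least $\Phi(p)$. Hence $\Phi^*\le\HREV$.
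\end{lemma}
\begin{proof}
Suppose that $p_J<Y-\Delta$. By~\eqref{eq:sandwich}, buying $T_J$ gives utility at least $Y-p_J>\Delta$. Any option that does not contain $T_J$, including the empty one, gives utility at most $\Delta$. The buyer therefore takes some $T_i\supseteq T_J$ and pays $p_i\ge p_J$. All other types pay a nonnegative amount.
\end{proof}

Now fix a mechanism with menu $\mathcal M$. For $j\in[n]$ and $x\ge0$, define
\[
  u_j(x)=\sup_{(X,s)\in\mathcal M}\bigl\{x\Pr(T_j\subseteq X)-s\bigr\}.
\]
This is finite, because $-s$ is at most the utility of any one fixed type for every $(X,s)\in\mathcal M$. The definition gives three properties:
\begin{enumerate}
\item[(i)] $u_j$ is convex, nondecreasing, and $1$-Lipschitz;
\item[(ii)] $u_j(0)$ equals a number $u_0\ge0$ that does not depend on $j$;
\item[(iii)] if $T_i\subseteq T_j$, then $u_i(x)\ge u_j(x)$ for all $x$.
\end{enumerate}
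The next lemma converts these functions into prices.

\begin{lemma}[Rounding]\label{lem:round}
There is a random monotone price vector $p$ such that, for all $j\in[n]$ and $z>0$,
\[
  \E_p\bigl[p_j\,\one[p_j<z]\bigr]\ \ge\ \frac{\ln3}{6}\bigl(u_j(3z)-3u_j(z)\bigr).
\]
\end{lemma}
\begin{proof}
By~(i), the right derivative of $u_j$ is the distribution function of a random variable $P_j\in[0,\infty]$, with any missing mass placed at $\infty$. Integrating and using~(ii), we get
\begin{equation}\label{eq:rep}
  u_j(x)=u_0+\E\bigl[(x-P_j)^+\bigr].
\end{equation}

\paragraph{Constructing the prices.}
Let $U$ be uniform on $(0,1)$ and independent of $P_j$. For $x>0$, the distribution function of $P_j/U$ is
\[
  F_j(x)=\Pr(U\ge P_j/x)=\E\bigl[(1-P_j/x)^+\bigr]=\frac{u_j(x)-u_0}{x}.
\]
By~(iii), $F_i\ge F_j$ whenever $T_i\subseteq T_j$. Draw a single $\xi$ uniformly from $(0,1)$, and for every $j$ set
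\[
  p_j=\tfrac13\inf\{x>0:F_j(x)\ge\xi\},\qquad\text{where }\inf\emptyset=\infty .
\]
Then $p$ is monotone for every $\xi$, and $p_j$ has the distribution of $P_j/(3U)$.

\paragraph{Bounding their revenue.}
Fix $z>0$. Let $\varphi(t)=t\ln(3z/t)$ for $0<t<3z$, and let $\varphi(t)=0$ for all other $t\in[0,\infty]$. For $0<t<3z$,
\[
  \E\Bigl[\frac{t}{3U}\,\one\Bigl[\frac{t}{3U}<z\Bigr]\Bigr]
  =\int_{t/(3z)}^1\frac{t}{3r}\,dr=\frac{\varphi(t)}3 .
\]
For all other $t$, the expectation and $\varphi(t)$ both vanish. Therefore
\begin{equation}\label{eq:phi}
  \E_p\bigl[p_j\,\one[p_j<z]\bigr]=\tfrac13\,\E[\varphi(P_j)].
\end{equation}
Next, let $\tau(t)=(3z-t)^+-3(z-t)^+$. By~\eqref{eq:rep} and $u_0\ge0$,
\begin{equation}\label{eq:tau}
  u_j(3z)-3u_j(z)=\E[\tau(P_j)]-2u_0\le\E[\tau(P_j)].
\end{equation}
The function $\tau$ is linear on $[0,z]$ and on $[z,3z]$, takes the values $0,\,2z,\,0$ at $0,\,z,\,3z$, and vanishes beyond $3z$. The function $\varphi$ is concave on $[0,3z]$ and takes the values $0,\,z\ln3,\,0$ at the same three points. Hence $\varphi\ge\frac{\ln3}{2}\tau$ everywhere. Combining this with~\eqref{eq:phi} and~\eqref{eq:tau} gives the claim.
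\end{proof}

The same difference of utilities bounds what the original mechanism charges.

\begin{lemma}[Payment bound]\label{lem:pay}
If a type has $z=Y-\Delta>0$, then its payment satisfies
\[
  s\le\tfrac12\bigl(u_J(3z)-3u_J(z)\bigr)+3\Delta .
\]
\end{lemma}
\begin{proof}
Let $(X,s)$ be this type's option, and let $q=\Pr(T_J\subseteq X)$. Take any $(X',s')\in\mathcal M$, and let $q'=\Pr(T_J\subseteq X')$. By~\eqref{eq:sandwich} and the optimality of $(X,s)$,
\[
  Yq+\Delta-s\ \ge\ \E[v(X)]-s\ \ge\ \E[v(X')]-s'\ \ge\ Yq'-s'\ \ge\ zq'-s'.
\]
Taking the supremum over $(X',s')$ and using $Yq\le zq+\Delta$ gives
\[
  zq-s\ge u_J(z)-2\Delta .
\]
The definition of $u_J$ also gives $3zq-s\le u_J(3z)$. Hence
\[
  2s=(3zq-s)-3(zq-s)\le u_J(3z)-3u_J(z)+6\Delta. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reduction}
$\OPT\le\frac{3}{\ln3}\,\Phi^*+\E[W]$.
\end{corollary}
\begin{proof}
Fix a mechanism, and draw $p$ as in Lemma~\ref{lem:round}, independently of the type. For each type, let $R=\E_p\bigl[p_J\,\one[p_J<Y-\Delta]\bigr]\ge0$. We claim that
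\[
  s\le\frac{3}{\ln3}\,R+3\Delta .
\]
If $Y>\Delta$, this follows from Lemmas~\ref{lem:round} and~\ref{lem:pay}. Otherwise $s\le V\le Y+\Delta\le2\Delta$.

Since also $s\le V$ and $R\ge0$, every type satisfies $s\le\frac3{\ln3}R+W$. By Tonelli's theorem, $\E[R]=\E_p[\Phi(p)]\le\Phi^*$. Take expectations, and then the supremum over mechanisms.
\end{proof}

\section{Bounding the Capped Remainder via Disjoint Sets of Activities}\label{sec:remainder}
We now use independence to show that $W$ has a much lighter tail than $V$. The proof uses the following fact twice. If events $A$ and $L$ satisfy $L^c\subseteq A$, then
\begin{equation}\label{eq:neg}
  \Pr(A\cap L)=\Pr(A)-\Pr(L^c)\le\Pr(A)\Pr(L).
\end{equation}

\begin{lemma}[Squared tail]\label{lem:square}
For every $a>0$, we have $\Pr(W>3a)\le\Pr(V>a)^2$.
\end{lemma}
\begin{proof}
Let $G=\Pr(V>a)$. Call $j$ \emph{heavy} if $y_j>a$, and let $L$ be the event that no index is heavy. Note that $L^c\subseteq\{V>a\}$, and that $W>3a$ means both $V>3a$ and $\Delta>a$.

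\begin{itemize}
\item \textbf{Case 1 (some index is heavy).}
Let $L_j$ be the event that no $i<j$ is heavy. Then $H_j=L_j\cap\{y_j>a\}$ is the event that $j$ is the first heavy index. Let $A_j$ be the event that $g([n]\setminus\{j\})>a$.

On $H_j$, the inequality $\Delta>a$ implies $A_j$. If $J=j$, this is the definition of $\Delta$. If $J\ne j$, then $g([n]\setminus\{j\})\ge y_J\ge y_j>a$.

The events $A_j$ and $L_j$ are determined by the coordinates other than $\theta_j$. Moreover, $L_j^c\subseteq A_j$ and $\Pr(A_j)\le G$. Independence and~\eqref{eq:neg} give
\[
  \Pr(H_j\cap A_j)=\Pr(y_j>a)\Pr(A_j\cap L_j)\le G\,\Pr(y_j>a)\Pr(L_j)=G\,\Pr(H_j).
\]
The events $H_j$ partition $L^c$, so
\begin{equation}\label{eq:heavy}
  \Pr(\{W>3a\}\cap L^c)\le G\,\Pr(L^c).
\end{equation}

\item \textbf{Case 2 (no index is heavy).}
Suppose that $\Pr(L)>0$. Since $L$ is a product event, the coordinates remain independent conditional on $L$. Let $\sigma$ be the first $k$ with $g([k])>a$. It exists exactly when $V>a$.

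On $L\cap\{\sigma=k\}$ we have $g([k])\le g([k-1])+y_k\le2a$. If in addition $V>3a$, subadditivity forces $g([n]\setminus[k])>a$. This last event depends only on $\theta_{k+1},\dots,\theta_n$ and implies $V>a$, while $\{\sigma=k\}$ depends only on $\theta_1,\dots,\theta_k$. Hence
\[
  \Pr(V>3a\mid L)\le\sum_{k=1}^n\Pr(\sigma=k\mid L)\Pr(V>a\mid L)=\Pr(V>a\mid L)^2 .
\]
By~\eqref{eq:neg}, $\Pr(V>a\mid L)\le G$. Multiplying by $\Pr(L)$ gives
\begin{equation}\label{eq:light}
  \Pr(\{W>3a\}\cap L)\le G\,\Pr(\{V>a\}\cap L).
\end{equation}
This also holds when $\Pr(L)=0$.
\end{itemize}
Since $\Pr(L^c)+\Pr(\{V>a\}\cap L)=G$, the right sides of~\eqref{eq:heavy} and~\eqref{eq:light} add up to $G^2$.
\end{proof}

\begin{lemma}\label{lem:remainder}
$\E[W]\le(2+2\ln3)\BREV$.
\end{lemma}
\begin{proof}
Let $B=\BREV$. The claim is trivial if $B=\infty$. If $B=0$, then $V=0$ almost surely. Otherwise, $W\le V$ and Lemma~\ref{lem:square} give
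\[
  \Pr(W>z)\le\min\Bigl\{1,\ \frac Bz,\ \frac{9B^2}{z^2}\Bigr\}\qquad\text{for all }z>0 .
\]
Therefore
\[
  \E[W]\le\int_0^B1\,dz+\int_B^{9B}\frac Bz\,dz+\int_{9B}^\infty\frac{9B^2}{z^2}\,dz
  =B+B\ln9+B. \qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}
\begin{theorem}\label{thm:main}
For a single buyer whose valuation is subadditive over independent hyperedges,
\[
  \OPT\le\frac3{\ln3}\HREV+(2+2\ln3)\BREV\le6.93\max\{\HREV,\BREV\}.
\]
\end{theorem}
\begin{proof}
We have $3/\ln3<2.731$ and $2+2\ln3<4.198$. Corollary~\ref{cor:reduction} and Lemma~\ref{lem:remainder} therefore give
\begin{equation}\label{eq:final}
  \OPT\le\frac3{\ln3}\,\Phi^*+(2+2\ln3)\BREV\le6.93\max\{\Phi^*,\BREV\}.
\end{equation}
By Lemma~\ref{lem:sale}, $\Phi^*\le\HREV$.
\end{proof}

\section{Computing the Mechanism}\label{sec:alg}
The objective $\Phi$ is a sum of terms that each involve one price, which makes it tractable. Suppose that each $\theta_j$ has an explicitly listed finite distribution, and let $N\ge n$ be the sum of the support sizes. Suppose also that an oracle returns $g_\theta(A)$. In the model of~\cite{EFFTW21}, an oracle call evaluates the grand bundle with some weights set to zero. Without a feasibility constraint, this is just a sum.

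\begin{theorem}\label{thm:alg}
For $\varepsilon,\delta\in(0,1)$, there is a randomized algorithm that uses $\mathrm{poly}(m,N,1/\varepsilon,\log(1/\delta))$ arithmetic operations and oracle calls, and outputs a hyperedge menu or a grand-bundle price. With probability at least $1-\delta$, the output earns at least $(1-\varepsilon)\OPT/6.93$. For $\varepsilon=0.01$, this is $\OPT/7$.
\end{theorem}
\begin{proof}
Let $M=\max\{\Phi^*,\BREV\}$ and $\eta=\varepsilon/(3nN)$. By~\eqref{eq:final}, it suffices to earn $(1-\varepsilon)M$. We optimize the two objectives
\[
  \Psi(p)=\E\bigl[p_J\,\one[p_J\le Y-\Delta]\bigr]
  \qquad\text{and}\qquad
  \beta(t)=t\Pr(V\ge t).
\]
Note that $\Psi(p)\ge\Phi(p)$ and $\Phi((1-\eta)p)\ge(1-\eta)\Psi(p)$.

\paragraph{Estimating the objectives.}
Rare types may carry most of the revenue, so we sample conditionally. A \emph{cell} is an event $\{J=j,\,Y=y\}$ with $y>0$ and positive probability $\pi_{j,y}$. There are at most $N$ cells, and $V=0$ almost surely outside them. Each cell is the product event that $y_j=y$, that $y_i<y$ for $i<j$, and that $y_i\le y$ for $i>j$. We can therefore compute its probability and sample from it. Also, $y\,\pi_{j,y}\le\BREV$ because $V\ge Y$.

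Draw $r=\lceil\ln(4N/\delta)/(2\eta^2)\rceil$ types from each cell, and record $V$ and $\Delta$ for each. The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} states that the empirical distribution function of $r$ independent samples has uniform error above $\eta$ with probability at most $2e^{-2r\eta^2}$. So with probability at least $1-\delta$, both empirical distribution functions have error at most $\eta$ in every cell. Assume that this happens.

Define estimates $\widehat\Psi$ and $\widehat\beta$ by giving each sample from cell $(j,y)$ the weight $\pi_{j,y}/r$. This cell contributes to $\Psi(p)$ or $\widehat\Psi(p)$ only if $p_j\le y$. Since $V\le nY$, it contributes to $\beta(t)$ or $\widehat\beta(t)$ only if $t\le ny$. Hence, for all $p$ and $t$, both estimates have error at most
\[
  \sum_{(j,y)}\pi_{j,y}\,ny\,\eta\le nN\eta\BREV\le\varepsilon M/3 .
\]

\paragraph{Maximizing the estimates.}
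We maximize $\widehat\beta$ by trying the sampled values of $V$. For $\widehat\Psi$, list the positive sampled values of $Y-\Delta$, followed by $\infty$, as $z_1<\dots<z_h=\infty$. Rounding every price up to this list preserves monotonicity and does not decrease $\widehat\Psi$. So we may restrict prices to the list.

Write $\widehat\Psi(p)=\sum_jf_j(p_j)$, where $f_j$ collects the samples with $J=j$. For $2\le\ell\le h$, give the binary variable $b_{j,\ell}=\one[p_j\ge z_\ell]$ the weight $f_j(z_\ell)-f_j(z_{\ell-1})$. Monotone price vectors correspond exactly to the assignments that satisfy
\[
  b_{j,\ell+1}\le b_{j,\ell},
  \qquad\text{and}\qquad
  b_{i,\ell}\le b_{j,\ell}\ \text{ whenever }T_i\subseteq T_j .
\]
The weight of an assignment is $\widehat\Psi(p)-\sum_jf_j(z_1)$. Maximizing a linear function of binary variables under such order constraints is the maximum-weight closure problem, which reduces to one minimum cut~\cite{Pic76}.

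\paragraph{Concluding.}
Of the two maximizers, take the one with the larger estimate. Its estimate is at least $(1-\varepsilon/3)M$, so its true objective is at least $(1-2\varepsilon/3)M$. If it is a bundle price, output it. If it is a vector $p$, output $(1-\eta)p$. By Lemma~\ref{lem:sale}, the revenue in either case is at least $(1-\eta)(1-2\varepsilon/3)M\ge(1-\varepsilon)M$.
\end{proof}

\section{Limits of the Guarantee}\label{sec:limits}
The examples below give each activity its own scale, as in the lower bounds of~\cite{BCKW15,HN19,EFFTW21}. For $k\in[n]$, let $\theta_k=8^k$ with probability $8^{-k}$, and let $\theta_k=0$ otherwise. Let $K$ be the largest $k$ with $\theta_k>0$, when there is one. Summing geometric series gives
\begin{equation}\label{eq:geo}
  \sum_{l<k}8^l<\frac{8^k}{7},\qquad
  \frac{8^{-k}}2\le\Pr(K=k)\le8^{-k},\qquad
  \Pr(8^K\ge x)\le\frac{8}{7x}\quad\text{for }x>0 .
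\end{equation}
In each example $V=\sum_k\theta_k\le\frac87\,8^K$, so $\BREV\le 64/49<2$.

The first example shows that we need both a menu of linear size and the restriction on combining purchases.

\begin{proposition}\label{prop:size}
Let $m\ge2$, let the hyperedges be all $n=\binom m{\lfloor m/2\rfloor}$ sets of size $\lfloor m/2\rfloor$, and let $g(A)=\sum_{k\in A}\theta_k$. Then $\OPT\ge n/4$. Any mechanism with $\ell$ options earns at most $2\ell$. Any list of bundles with nonnegative prices, from which the buyer may purchase any number, earns at most $4m(1+\log_2m)$.
\end{proposition}
\begin{proof}
Price $T_k$ at $8^k/2$. A type with $K=k$ gets utility $8^k/2$ from $T_k$, and less than $8^k/7$ from any other option. By~\eqref{eq:geo}, the revenue is at least $n/4$.

Since $s\le V$ and $\BREV<2$, any one option earns at most $2$. This proves the second claim. For the same reason, all payments in an interval $[x,2x)$ together earn at most $4$.

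For the last claim, let $c_i$ be the lowest price of a listed bundle that contains item $i$. A buyer who ends up with a nonempty set $S$ pays at least $\max_{i\in S}c_i$. The buyer pays at most $\sum_{i\in S}c_i$, which suffices to buy a superset of $S$. So every positive payment lies in $[c_i,mc_i]$ for some $i$ with $0<c_i<\infty$. These ranges are covered by at most $m(1+\log_2m)$ intervals of the form $[x,2x)$.
\end{proof}

The second example shows that it matters that an activity needs \emph{all} of its items. If either of two items suffices, then no deterministic mechanism has a constant guarantee.

\begin{proposition}\label{prop:or}
Let $T_1,\dots,T_n$ be all $n=\binom m2$ pairs of items, and let $v(S)=\sum_k\theta_k\one[S\cap T_k\ne\emptyset]$. Then $\OPT\ge n/8$, while every deterministic mechanism earns at most $3m$.
\end{proposition}
\begin{proof}
For each $k$, offer a uniformly random item of $T_k$ at price $8^k/4$. A type with $K=k$ gets utility at least $\frac34\,8^k$ from option $k$, and at most $(\frac12+\frac17)8^k$ from any other. By~\eqref{eq:geo}, the revenue is at least $n/8$.

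Now take a deterministic mechanism. If some price is negative, raise all its prices equally until the lowest is zero. This preserves every type's choice and participation, so we may assume that prices are nonnegative. Define $c_i$ as in the previous proof.

The all-zero type pays nothing. Consider a type with $K=k$, and let $\rho=\sum_{l<K}\theta_l$. If its bundle misses $T_k$, it pays at most $\rho$. Suppose instead that its bundle contains some $i\in T_k$. Then $c_i\le s\le V\le2\cdot8^k$. The type could also take the cheapest bundle containing $i$, so $s\le c_i+\rho$. By~\eqref{eq:geo}, the revenue is at most
\[
  \E[\rho]+\sum_{i:\,0<c_i<\infty}c_i\Pr(8^K\ge c_i/2)\le\E[\rho]+\frac{16m}7 .
\]
Finally, $\E[\rho]=\sum_l\E[\theta_l]\Pr(K>l)\le\sum_l8^{-l}/7\le1/49$.
\end{proof}

The same weights show why the duality benchmark cannot prove Theorem~\ref{thm:main}. Take a chain $T_1\supset\dots\supset T_n$ and an additive $g$. The benchmark of~\cite{EFFTW21} includes the expected virtual value of the favorite hyperedge, which is $\sum_k8^k\Pr(K=k)\ge n/2$. On the other hand, monotone prices satisfy $p_1\ge\dots\ge p_n$. If no $k$ has $p_k<8^k$, then $\Phi(p)=0$. Otherwise, the first such index $k_0$ gives $\Phi(p)\le p_{k_0}\Pr(K\ge k_0)\le8/7$. So~\eqref{eq:final} shows that $\OPT=O(1)$.

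\end{document}
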